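\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newfont{\cyr}{wncyr10 scaled 1000}
\newcommand{\Sha}{\mbox{\cyr X}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\QQ{\mathbf{Q}}\def\ZZ{\mathbf{Z}}\def\FF{\mathbf{F}}\def\TT{\mathbf{T}}
\def\cO{\mathcal{O}}\def\cV{\mathcal{V}}\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}\def\fp{\mathfrak{p}}\def\fa{\mathfrak{a}}
\def\rH{\mathrm{H}}\def\rG{\mathrm{G}}\def\bI{\mathbf{I}}\def\sT{\mathsf{T}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Mat{\mathrm{Mat}}
\def\Fr{\mathrm{Fr}}\def\spe{\mathrm{sp}}\def\Ubar{\overline{U}}
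\def\loc{\mathrm{loc}}\def\rot{\mathrm{rot}}
\def\Sel{\mathrm{Sel}}\def\Stub{\mathrm{Stub}}\def\ES{\mathrm{ES}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\var}{var}\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Derived diagonal classes]{Derived Gross--Kudla--Schoen diagonal classes: reciprocity laws and the order of the Tate--Shafarevich group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to three newforms of weight two a family of Galois cohomology classes, derived from diagonal cycles at Iwahori level, and prove two reciprocity laws relating them to trilinear periods on definite quaternion algebras. The second law replaces one stated by H.~Wang, which for a generic triple can hold only if the diagonal class vanishes. We prove that the resulting bipartite Euler system is rigid. This gives an exact formula for the order of the Tate--Shafarevich group of the triple product. It also shows that the diagonal class is non-zero if and only if the Selmer group has rank one and some Gross--Kudla period is non-zero. For three geometrically non-isogenous elliptic curves without complex multiplication, our hypotheses hold at all but finitely many primes.
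\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bertolini and Darmon \cite{BD} discovered congruences between Heegner points on varying Shimura curves and toric periods on definite quaternion algebras. Howard \cite{How} named this structure a bipartite Euler system and proved that it is rigid: it computes Selmer groups exactly up to one constant, and the constant vanishes as soon as one period is a unit. He asked whether the diagonal cycles and the trilinear periods of \cite{GK, GS} give a second example.

Wang took up this question in \cite{W1, W2}. The main difficulty is that, at a common level raising prime, the finite and singular parts of the local cohomology of a triple product have rank three. The article \cite{W2} states a reciprocity law for the diagonal class and applies it to the symmetric cube, where these ranks are one. It leaves the rank one statement for a general triple as its Conjecture 7.2.

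We carry out Howard's programme for a general triple. The main point is that the Gross--Kudla period is a localization of a new class, derived from the diagonal at Iwahori level, and not of the diagonal class itself. The singular part of the same class recovers the diagonal class, as for Kolyvagin's derivative classes \cite{Ko}. Comparing the two gives an equality for the order of the Tate--Shafarevich group and a criterion for the converse of the rank one statement.

For twisted triple products and for Rankin--Selberg motives of unitary groups, there are primes at which the local cohomology has rank one. Selmer groups are bounded by means of these primes in \cite{Liu1, Liu2, LT, LTXZZ}. Reciprocity laws for diagonal classes at the coefficient prime are proved in \cite{DR, BDRSV}. When some of the forms have complex multiplication, diagonal cycles give anticyclotomic Euler systems \cite{ACR, CD}. Shnidman and Sweeting \cite{SS} compute the ramification of the diagonal class of any semistable curve from its dual graph, and our first reciprocity law is a computation of the same kind.

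\subsection{Main results}
Let $\ell\geq5$ be a prime. Let $E/\QQ_\ell$ be a finite extension with ring of integers $\cO$, maximal ideal $\lambda$ and residue field $k$. Let $B$ be an indefinite quaternion algebra over $\QQ$, possibly split, and let $N$ be a multiple of its discriminant with $\ell\nmid N$. Let $K=\prod K_r\subset B^\times(\mathbf A^\infty)$ be an open compact subgroup which contains $\widehat\ZZ^\times$ and is maximal at all $r\nmid N$. We assume that some $K_r$ has no non-central element of finite order. Let $X$ be the projective Shimura curve of level $K$.

Let $f_1,f_2,f_3$ be newforms of weight two and trivial character, with coefficients in $\cO$, which occur in the cohomology of $X$. Let $T_i$ be a lattice in the Galois representation of $f_i$, normalized to have cyclotomic determinant. For $n\geq1$ put
\[
M=T_1\otimes T_2\otimes T_3(-1),\quad V=M\otimes E,\quad \Lambda=\cO/\lambda^n,\quad T_{i,n}=T_i/\lambda^n,\quad M_n=M/\lambda^n .
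\]
The reciprocity laws need only the first of the following assumptions.

\begin{ass}\label{weak}
The image of $\rG_\QQ$ on each $T_i/\lambda$ contains $\SL_2(\FF_\ell)$, and $M/\lambda$ has no trivial Jordan--H\"older factor.
\end{ass}

\begin{ass}\label{strong}
\begin{enumerate}
\item In suitable bases of the $T_i$, the image of $\rG_\QQ$ in $\GL_2(\cO)^3$ contains all triples in $\GL_2(\ZZ_\ell)^3$ with equal determinants.
\item $\rH^0(\QQ_r,M/\lambda)=0$ for all $r\mid N$.
\item For each $i$, the largest quotient of $\rH^1(X_{\overline\QQ},\cO)$ on which the Hecke operators away from $N\ell$ act as they do on $f_i$ is torsion free.
\end{enumerate}
\end{ass}

Assumption \ref{strong} implies Assumption \ref{weak}. It holds for almost all $\ell$ if the $f_i$ come from non-CM elliptic curves that are pairwise non-isogenous over $\overline\QQ$. Indeed, (1) is then the open image theorem for products (see \cite{Lo}), and (3) follows from the finite generation of integral cohomology. For (2), pass to an extension of $\QQ_r$ over which the curves are semistable. For large $\ell$, the inertia invariants of $M/\lambda$ are the reduction of those of $M$. The Frobenius eigenvalues on the latter are independent of $\ell$ and have non-zero weight.

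Following \cite{W2}, a prime $p\nmid N\ell$ is \emph{$n$-admissible} if $\ell\nmid p^2-1$ and $a_p(f_i)\equiv\epsilon_i(p+1)\bmod\lambda^n$, with signs $\epsilon_i=\epsilon_{i,p}$ whose product is $1$. Then $T_{i,n}$ is the sum of lines $T_{i,n}^+$ and $T_{i,n}^-$, on which Frobenius acts by $\epsilon_ip$ and $\epsilon_i$. Hence
\[
M_n|_{\rG_{\QQ_p}}\cong\Lambda(-1)\oplus\Lambda^3\oplus\Lambda(1)^3\oplus\Lambda(2).
\]
Choose a Frobenius element $F$, a generator $\tau$ of tame inertia, and bases $t_i^\pm$ of the lines. For a cocycle $c$, let $\loc_p^{(j)}c$ be the coordinate of $c(F)$ on the line that has the sign $+$ in position $j$ only. Let $\partial_p^{(j)}c$ be the coordinate of $c(\tau)$ on the line that has the sign $-$ in position $j$ only. These six coordinates give an isomorphism
\[
(\loc_p,\partial_p)\colon\rH^1(\QQ_p,M_n)\xrightarrow{\sim}\Lambda^3\oplus\Lambda^3 .
\]

The letters $m,a$ always denote coprime square-free products of $n$-admissible primes, and $\nu(m)$ is the number of prime factors of $m$. Let $B_m$ be the quaternion algebra ramified at the same finite primes as $B$ and at those dividing $m$. If $\nu(m)$ is odd, then $B_m$ is definite. In that case, let $\phi_i$ be a $\Lambda$-valued function on its Shimura set, with the Hecke eigenvalues of $f_i$ modulo $\lambda^n$. The \emph{Gross--Kudla period} is the finite sum
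\[
\bI_m(\phi_1,\phi_2,\phi_3)=\sum_z\phi_1(z)\phi_2(z)\phi_3(z)\in\Lambda .
\]
Let $\delta$ be the least valuation of a non-zero Gross--Kudla period, as $n$, $m$ and the $\phi_i$ vary. Put $\delta=\infty$ if all these periods vanish.

In \S\S2--3 we define a set $\cV(m,a)$ of triples $\theta$ of test vectors. We then define \emph{derived classes} $\Theta_{m,a}(\theta)\in\rH^1(\QQ,M_n)$ for $\nu(m)$ even, and \emph{derived periods} $\bI_{m,a}(\theta)\in\Lambda$ for $\nu(m)$ odd. For $a=1$ these are the Abel--Jacobi classes of the diagonal cycle of $B_m$ and the Gross--Kudla periods.

\begin{thm}[Reciprocity laws]\label{laws}
Suppose that Assumption \ref{weak} holds, and let $p\nmid ma$ be $n$-admissible.
\begin{enumerate}
\item If $\nu(m)$ is odd, there is an identification $\cV(mp,a)=\cV(m,ap)$ under which
\[
\loc_p\Theta_{mp,a}(\theta)=0,\qquad \partial_p^{(1)}\Theta_{mp,a}(\theta)=\pm\bI_{m,ap}(\theta).
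\]
\item If $\nu(m)$ is even, there are identifications $\cV(m,a)=\cV(m,ap)=\cV(mp,a)$ under which
\begin{align*}
\loc_p\Theta_{m,ap}(\theta)&=\bigl(\pm4\,\bI_{mp,a}(\theta),\ 0,\ 0\bigr),\\
\partial_p\Theta_{m,ap}(\theta)&=2(p-1)\bigl(0,\ \loc_p^{(3)}\Theta_{m,a}(\theta),\ -\loc_p^{(2)}\Theta_{m,a}(\theta)\bigr).
\end{align*}
\end{enumerate}
\end{thm}

No minimality or multiplicity one hypothesis is needed here. Let $\Sel_{m,a}\subset\rH^1(\QQ,M_n)$ be the Selmer group with the condition $\loc_p=0$ at $p\mid m$, the condition $\partial_p^{(1)}=\loc_p^{(2)}=\loc_p^{(3)}=0$ at $p\mid a$, and the Bloch--Kato conditions elsewhere. The two special conditions differ in a single coordinate, and this restores the rank one situation of \cite{How}. Let $\ES_{m,a}$ be the $\Lambda$-span of the $\Theta_{m,a}(\theta)$, or of the $\bI_{m,a}(\theta)$, according to the parity of $\nu(m)$.

\begin{thm}[Rigidity]\label{rigid}
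Suppose that Assumption \ref{strong} holds. If $\delta=\infty$, then every $\ES_{m,a}$ is zero. If $\delta<\infty$, then for all $n,m,a$ there is a $\Lambda$-module $D$ such that
\begin{align*}
\Sel_{m,a}&\cong\Lambda\oplus D\oplus D,& \ES_{m,a}&=\lambda^{\delta+\len D}\,\Sel_{m,a}&&\text{if $\nu(m)$ is even},\\
\Sel_{m,a}&\cong D\oplus D,& \ES_{m,a}&=\lambda^{\delta+\len D}\Lambda&&\text{if $\nu(m)$ is odd}.
\end{align*}
\end{thm}

Let $\Theta\subset\rH^1_f(\QQ,M)$ be the $\cO$-span of the images of the Abel--Jacobi class of the diagonal of $X^3$, under all triples of Galois maps $\rH^1(X_{\overline\QQ},\cO(1))\to T_i$. Let $\Sha$ be the quotient of $\rH^1_f(\QQ,V/M)$ by its maximal divisible subgroup.

\begin{thm}\label{main}
Suppose that Assumption \ref{strong} holds.
\begin{enumerate}
\item We have $\Theta\neq0$ if and only if $\dim_E\rH^1_f(\QQ,V)=1$ and $\delta<\infty$. In that case
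\[
\len\Sha=2\len\bigl(\rH^1_f(\QQ,M)/\Theta\bigr)-2\delta .
\]
\item Suppose that $\delta<\infty$. Then $\dim_E\rH^1_f(\QQ,V)=2\nu_0+1$, where $\nu_0$ is the least value of $\nu(a)$ such that $\ES_{1,a}\neq0$ for some $n$. For all large $n$,
\[
\len\Sha=2\Bigl(n-\max_{\nu(a)=\nu_0}\len\ES_{1,a}\Bigr)-2\delta .
\]
\end{enumerate}
\end{thm}

For example, suppose that one Gross--Kudla period is non-zero modulo $\lambda$. Then Selmer rank one implies that the diagonal class is non-zero, and $\#\Sha=[\rH^1_f(\QQ,M):\Theta]^2$.

We also obtain cases of the Bloch--Kato conjecture in rank zero. Recall that the square of the sum $\bI$ below computes the central value of the triple product $L$-function, see \cite{GK} for square-free level.

\begin{cor}\label{rank0}
Suppose that Assumption \ref{strong} holds and that $\nu(m)$ is odd. Let $\Phi_i$ be $\cO$-valued eigenfunctions on the Shimura set of $B_m$, belonging to newforms $g_i$ whose eigenvalues at almost all primes are those of $f_i$ modulo $\lambda^n$. Define $M(g)\subset V(g)$ in the same way as $M\subset V$. If $\bI=\sum_z\Phi_1(z)\Phi_2(z)\Phi_3(z)$ is non-zero modulo $\lambda^n$, then $\rH^1_f(\QQ,V(g))=0$ and
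\[
\len\rH^1_f(\QQ,V(g)/M(g))\leq2\ord_\lambda\bI-2\delta .
\]
Equality holds if each $T_i\otimes E$ occurs once in $\rH^1(X_{\overline\QQ},E(1))$ and each $\Phi_i$ is non-zero modulo $\lambda$.
\end{cor}

The Bloch--Kato conjecture suggests that $\delta=0$ when $B$ and $K$ are suitably adapted to the local trilinear forms. We do not prove this, nor even that $\delta$ is finite. Thus the converse in Theorem \ref{main} requires the non-vanishing of one finite sum.

\subsection{The earlier reciprocity law and the symmetric cube motive}
We use no result of \cite{W1, W2}, and our statements differ from those of \cite{W2} for two reasons.

First, \cite[Theorem 3]{W2} asserts that each of the three coordinates $\loc_p^{(j)}$ of the diagonal class equals the Gross--Kudla period. Suppose that Assumption \ref{strong}(1) holds and that the diagonal class is non-zero modulo $\lambda^n$. Lemma \ref{cheb} below then gives $n$-admissible primes at which its first coordinate is non-zero and the other two vanish. So, for such triples, that formula can hold for all $p$ only if the class is zero.

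Second, in \cite[Theorem 4]{W2} one has $f_1=f_2=f_3=f$, and the $f$-part of $\rH^1$ is $V_f\otimes W$ with $\dim W=2$. The diagonal is invariant under permutation of the factors, so its class takes values in a twist of $\bigwedge^3(V_f\otimes W)$. The symmetric cube part of this space is $\Sym^3V_f\otimes\bigwedge^3W=0$. Hence the class assumed to be non-zero in that theorem always vanishes at the level used there. Our Theorem \ref{laws} applies to $(f,f,f)$ at any level $K$, but Assumption \ref{strong} excludes this case.

\subsection{Notations and conventions}
Cohomology is \'etale or continuous Galois cohomology, and tensor products are over $\cO$. Frobenius elements are arithmetic. We identify $\rH^1(\FF_p,L)$ with $L/(F-1)L$ by evaluation at $F$, and we use $\tau$ to identify $\ZZ_\ell(1)$ with $\ZZ_\ell$ as a group. The Hecke operator at $r$ is $\sT_r$. A sign $\pm$ in a formula depends only on conventions. The symmetric difference of sets is written $\triangle$.

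\section{Arithmetic level raising for Shimura curves}

Assumption \ref{weak} is in force until the end of \S5.

\subsection{Shimura curves and Shimura sets}
Let $X(m,a)$ be the projective Shimura curve or the Shimura set of $B_m$, with maximal level at $m$, Iwahori level at $a$, and level $K$ elsewhere. For $p\nmid ma$ there are two degeneracy maps $\pi_1,\pi_p\colon X(m,ap)\to X(m,a)$. The centre acts trivially, so $\pi_{1*}\pi_p^*=\pi_{p*}\pi_1^*=\sT_p$, and all $\sT_r$ are self-adjoint. For $d\mid a$, let $\pi_d\colon X(m,a)\to X(m,1)$ be the composite that uses $\pi_p$ for $p\mid d$ and $\pi_1$ for $p\mid a/d$.

Each of our arguments involves finitely many admissible primes. Consider the $\cO$-algebra generated by the $\sT_r$, for $r$ away from $N\ell$ and from these primes, acting on the cohomology of all the $X(m,a)$ concerned. Let $\TT_i$ be its localization at the maximal ideal $\fm_i$ of $f_i$. Let $\fp_i$ be the kernel of the map $\TT_i\to\Lambda$ given by $f_i$. Put
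\[
H_i(m,a)=\begin{cases}\rH^1(X(m,a)_{\overline\QQ},\cO(1))_{\fm_i}&\text{if $\nu(m)$ is even},\\ \rH^0(X(m,a),\cO)_{\fm_i}&\text{if $\nu(m)$ is odd}.\end{cases}
\]
The geometric $\rH^0$ and $\rH^2$ of our curves are Eisenstein, so they vanish after localization. Hence, for a field $L\supset\QQ$ and a finitely generated $\cO$-module $U$ with a continuous action of $\rG_L$,
\begin{equation}\label{HS}
\rH^j(X(m,a)_L,U)_{\fm_i}=\rH^{j-1}(L,H_i(m,a)(-1)\otimes U).
\end{equation}
This is a direct summand of $\rH^j(X(m,a)_L,U)$, which we call the $\fm_i$-component. We use the same terminology for special fibres.

By \cite{Ca} there is a representation $\rG_\QQ\to\GL_2(\TT_i)$ lifting $T_i$, and $\cO[\rG_\QQ]\to\Mat_2(\TT_i)$ is surjective. For $\nu(m)$ even, $\cO[\rG_\QQ]$ acts on $H_i(m,a)$ through this quotient \cite{BLR}. The algebra $\TT_i$ is generated by traces. So the omitted primes do not matter, and $\sT_p\equiv a_p(f_i)\bmod\fp_i$ on $H_i(m,a)$ for every admissible $p\nmid ma$.

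Fix an admissible prime $p$, and write $\alpha_i=\epsilon_iF$ for the normalized Frobenius on modules attached to $f_i$. Its residual eigenvalues are $p$ and $1$. By Hensel's lemma, every $\Mat_2(\TT_i)$-module $L$ decomposes accordingly as $L^+\oplus L^-$, and the two projectors are idempotents of rank one. Morita equivalence now gives the following.

\begin{lemma}\label{morita}
There is an isomorphism $L^+\cong L^-$, functorial in $L$. For either sign, restriction gives $\Hom_{\rG_\QQ}(L,T_{i,n})=\Hom_{\TT_i}(L^\pm,T_{i,n}^\pm)$. The modules $L/\fp_iL$ and $L[\fp_i]$ are unramified at $p$.
\end{lemma}

\begin{theorem}[Ihara's lemma]\label{ihara}
For $p\nmid ma$, the map
\[
\pi_*=(\pi_{1*},\epsilon_i\pi_{p*})\colon H_i(m,ap)\to H_i(m,a)^{\oplus2}
\]
is surjective. Dually, $\pi_1^*+\pi_p^*$ is injective on $\fm_i$-components with coefficients in $\Lambda$.
\end{theorem}

For modular curves this follows from Ihara's theorem on principal congruence subgroups, see \cite[\S4]{Ri1}. For indefinite division algebras it goes back to \cite{DT}. It is proved at arbitrary level in \cite[Theorem 1.1]{MS}, for $\ell>2$ and residual image containing $\SL_2(\FF_\ell)$. For Shimura sets, the cokernel before localization is $\rH_0$ of the graph of \S\ref{drinfeld}, which is Eisenstein.

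\subsection{Shimura curves with Iwahori level}\label{iwahori}
Let $\nu(m)$ be even and $p\nmid ma$. We recall the geometry at $p$ from \cite{DeRa, Bu}; see also \cite[\S2]{MS}. The curve $X(m,a)$ has a smooth special fibre $C$ over $\FF_p$, with Frobenius endomorphism $\Fr$. The geometric points of its supersingular locus $Z$ form the set $X(mp,a)$, and $F^2$ acts trivially on them.

The curve $X(m,ap)$ has a regular model. Its special fibre $Y$ is the union of two copies $i_1(C)$ and $i_2(C)$ of $C$, crossing at the points $i_1(z)=i_2(\Fr\,z)$ for $z\in Z$. We have
\begin{equation}\label{cong}
\pi_1i_1=\pi_pi_2=\mathrm{id},\qquad\pi_pi_1=\pi_1i_2=\Fr .
\end{equation}
We identify the set of nodes with $Z$ through $i_1$. Dropping the index $i$, put
\[
H=H(m,a),\quad H'=H(m,ap),\quad H^{\spe}=\rH^1(Y_{\overline\FF_p},\cO(1))_\fm,\quad\Gamma=H(mp,a).
\]
The normalization sequence and the vanishing cycle sequence localize to
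\[
0\to\Gamma(1)\to H^{\spe}\xrightarrow{\res}H^{\oplus2}\to0,\qquad 0\to H^{\spe}\to H'\xrightarrow{\var}\Gamma\to0,
\]
where $\res=(i_1^*,\epsilon i_2^*)$. By the Picard--Lefschetz formula, we may choose the sign of $\var$ so that $\tau-1$ is $\var$ followed by the inclusion of $\Gamma(1)$. Since $\Fr_*=F$ on $H$, \eqref{cong} gives
\begin{equation}\label{nabla}
\pi_*|_{H^{\spe}}=\nabla\circ\res,\qquad\nabla=\begin{pmatrix}1&\alpha\\ \alpha&1\end{pmatrix}.
\end{equation}
The Eichler--Shimura relation is $\epsilon\sT_p=\alpha+p/\alpha$ on $H$. All these maps commute with the push-forwards at other primes.

On $\Gamma$ we have $\alpha^2=1$. Since $-1$ is not a residual eigenvalue of $\alpha$, it follows that $\alpha=1$ on $\Gamma$. Put
\[
P=\ker(\pi_*\colon H'\to H^{\oplus2}),\qquad Q=H'/\Gamma(1).
\]
By the Weil bound, $\nabla$ is injective. Therefore $(\pi_*,\var)$ is injective on $Q$, and $P^+=\Gamma(1)$.

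\subsection{Primes dividing the discriminant}\label{drinfeld}
Let $\nu(m)$ be odd and $p\nmid ma$. By the theorem of \v Cerednik and Drinfeld \cite{BC}, \cite[\S4]{Ri2}, the curve $X(mp,a)$ has a regular semistable model at $p$ with rational components. The vertices of its dual graph $\Delta$ are two copies of $X(m,a)$, and the edges are the points $e\in X(m,ap)$. The edge $e$ joins $\pi_1(e)$ in the first copy to $\pi_p(e)$ in the second. There is an exact sequence
\[
0\to\rH^1(\Delta,\cO(1))_\fm\to H(mp,a)\to\rH_1(\Delta,\cO)_\fm\to0 .
\]
Up to sign, $\tau-1$ is induced by the natural map $\rH_1(\Delta,\cO)\to\rH^1(\Delta,\cO)$, which is an isomorphism after inverting $\ell$.

As $F^2$ acts trivially on $\Delta$, the argument of \S\ref{iwahori} shows that $\alpha=p$ on the submodule and $\alpha=1$ on the quotient. In particular
\begin{equation}\label{cycles}
H(mp,a)^-=\rH_1(\Delta,\cO)_\fm=\ker\bigl(\pi_*\colon H(m,ap)\to H(m,a)^{\oplus2}\bigr).
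\end{equation}

\subsection{Level raising at several primes}
A \emph{system} over $a$ is a family of finite free $\cO$-modules $L(d)$, for $d\mid a$, with two maps $L(d)\to L(d/q)$ for each prime $q\mid d$. The maps at distinct primes are required to commute. The maps form a cube, whose total complex has $\bigoplus_{e\mid a,\,\nu(e)=j}L(a/e)^{\oplus2^j}$ in degree $j$. Its $\rH^0$ is the \emph{new part} $L^\bullet\subset L(a)$. We call the system \emph{exact} if this complex has no other cohomology.

We need two formal remarks. First, if $L$ is exact, then $L^\bullet$ is an $\cO$-direct summand of $L(a)$. Moreover, for any $\cO$-module $R$, the common kernel of the maps out of $L(a)\otimes R$ is $L^\bullet\otimes R$. Both hold because a bounded exact complex of free modules splits. Second, let $0\to L'\to L\to L''\to0$ be a short exact sequence of systems, with $L'$ and one other term exact. Then all three are exact, and their new parts form a short exact sequence.

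\begin{proposition}\label{exact}
For all $m$ and $a$, the system $d\mapsto H_i(m,d)$ over $a$, with the push-forward maps, is exact.
\end{proposition}

\begin{proof}
We use induction on $\nu(a)$, for all $m$ at once. By Theorem \ref{ihara}, the complex over $ap$ is quasi-isomorphic to the complex of the following system over $a$:
\[
d\longmapsto\ker\bigl(H(m,dp)\to H(m,d)^{\oplus2}\bigr).
\]
Suppose that $\nu(m)$ is even. The plus part of this system is $d\mapsto H(mp,d)$ by \S\ref{iwahori}, and the minus part is isomorphic to the plus part by Lemma \ref{morita}. If $\nu(m)$ is odd, the system is a direct summand of $d\mapsto H(mp,d)$ by \eqref{cycles}. In both cases it is exact by induction.
\end{proof}

\begin{definition}
Put $\cV_i(m,a)=\Hom_{\rG_\QQ}(H_i(m,a)^\bullet,T_{i,n})$ if $\nu(m)$ is even, and $\cV_i(m,a)=\Hom_{\TT_i}(H_i(m,a)^\bullet,\Lambda)$ if $\nu(m)$ is odd. The set of test vectors is
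\[
\cV(m,a)=\cV_1(m,a)\times\cV_2(m,1)\times\cV_3(m,1).
\]
For $\nu(m)$ odd, summation over $X(m,1)$ identifies $\cV_i(m,1)$ with the module of $\Lambda$-valued functions killed by $\fp_i$.
\end{definition}

Return to the situation of \S\ref{iwahori}. Replacing $a$ by its divisors turns $H,\Gamma,P,H',Q$ into systems over $a$. They are all exact, and $P^\bullet=H(m,ap)^\bullet$.

\begin{proposition}\label{raising}
There is a surjection $\psi\colon\Gamma^\bullet\to H^\bullet/(\alpha-1)H^\bullet$ such that
\[
\psi(\var y)=h-h'\qquad\text{for $y\in Q^\bullet$ with $\pi_*y=(h,h')$}.
\]
It induces an isomorphism $\Gamma^\bullet/\fp\cong(H^\bullet/\fp)^-$. Consequently $\cV_i(m,a)\cong\cV_i(mp,a)\cong\cV_i(m,ap)$.
\end{proposition}

\begin{proof}
The maps $\var\colon Q^\bullet\to\Gamma^\bullet$ and $\pi_*\colon Q^\bullet\to(H^\bullet)^{\oplus2}$ are surjective. The kernel of the first is $(H^\bullet)^{\oplus2}$, and on this kernel the second is $\nabla$. As $\alpha+1$ is invertible, $(h,h')\mapsto h-h'$ identifies the cokernel of $\nabla$ with $H^\bullet/(\alpha-1)$. This defines $\psi$, and shows that its kernel is $\var(P^\bullet)=(\tau-1)P^\bullet$. Since $P^\bullet/\fp$ is unramified, this kernel lies in $\fp P^\bullet\cap P^{\bullet+}=\fp\Gamma^\bullet$. So $\psi$ is an isomorphism modulo $\fp$.

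Now apply Lemma \ref{morita}. An element $\theta\in\cV_i(m,a)$ corresponds to the element $\theta'\in\cV_i(mp,a)$ for which $\theta'(\gamma)t_i^-$ is the minus part of $\theta(\psi\gamma)$. It also corresponds to the element of $\cV_i(m,ap)$ that sends $\gamma\in\Gamma^\bullet(1)=P^{\bullet+}$ to $\theta'(\gamma)t_i^+$.
\end{proof}

For $a=1$ this is a form of the level raising isomorphism of \cite{Ri1, BD, LT}.

\section{Derived diagonal classes and periods}

Extend $p\mapsto\epsilon_{i,p}$ multiplicatively. For cohomology classes $y_2,y_3$ on $X(m,1)$, define a class on $X(m,a)$ by
\[
W_a(y_2,y_3)=\sum_{d\mid a}(-1)^{\nu(d)}\epsilon_{2,d}\,\epsilon_{3,a/d}\ \pi_d^*y_2\cup\pi_{a/d}^*y_3 .
\]
Thus $W_{ap}$ is obtained from $W_a$ by replacing each cup product $y\cup y'$ with
\[
[y,y']_p=\epsilon_3\,\pi_1^*y\cup\pi_p^*y'-\epsilon_2\,\pi_p^*y\cup\pi_1^*y' .
\]
The projection formula and the relation $\epsilon_1=\epsilon_2\epsilon_3$ give
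\begin{equation}\label{proj}
\pi_{1*}[y,y']_p=-\epsilon_1\pi_{p*}[y,y']_p=y\cup\epsilon_3\sT_py'-\epsilon_2\sT_py\cup y' .
\end{equation}

\subsection{Periods}
Let $\nu(m)$ be odd and $\theta=(\theta_1,\phi_2,\phi_3)\in\cV(m,a)$. By \eqref{proj} and admissibility, all push-forwards of the function $W_a(\phi_2,\phi_3)$ vanish. By Proposition \ref{exact}, its $\fm_1$-component lies in $H_1(m,a)^\bullet\otimes\Lambda$. We define $\bI_{m,a}(\theta)$ as the image of this component under $\theta_1$.

\subsection{Classes}\label{classes}
Let $\nu(m)$ be even. For $i=2,3$ put $U_i=H_i(m,1)$. By \eqref{HS} and Poincar\'e duality, the identity of $U_i$ is a class $x_i\in\rH^1(X(m,1),U_i)_{\fm_i}$. A Hecke operator has the same effect on $x_i$ whether it acts on the curve or on the coefficients. Put
\[
U=U_2\otimes U_3(-1),\qquad\fa=(\fp_2,\fp_3)\subset\TT_2\otimes\TT_3,\qquad\Ubar=U/\fa U .
\]
Let $w_a\in\rH^1(\QQ,H_1(m,a)\otimes U)$ be the $\fm_1$-component of $W_a(x_2,x_3)$.

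Consider the curve $(\mathrm{id},\pi_d,\pi_{a/d})\colon X(m,a)\to X(m,a)\times X(m,1)^2$. Under Poincar\'e duality on the last two factors, its cycle class is the operation of pulling back and taking the cup product. So $w_a$ is the Abel--Jacobi class of a signed sum of these curves. In particular, $\pm w_1$ is the class of the diagonal.

Put $s_p=1\otimes\epsilon_3\sT_p-\epsilon_2\sT_p\otimes1$, acting on $U$. It acts through an element of $\fa$.

\begin{lemma}\label{cocycles}
There are cocycles $c_d$ representing $w_d$, for $d\mid a$, such that $\pi_*c_{dp}=s_p(c_d,-c_d)$ whenever $dp\mid a$.
\end{lemma}

\begin{proof}
Consider the Galois map
\[
\beta\colon\bigoplus_{d\mid a}H_1(m,d)\otimes U\longrightarrow\bigoplus_{dp\mid a}(H_1(m,d)\otimes U)^{\oplus2},\qquad(h_d)\longmapsto\bigl(\pi_*h_{dp}-s_p(h_d,-h_d)\bigr).
\]
By \eqref{proj}, it kills the class $(w_d)$. Every simple subquotient of its target is a Jordan--H\"older factor of $M/\lambda$, so its cokernel has no $\rG_\QQ$-invariants. Hence $(w_d)$ already maps to zero in $\rH^1(\QQ,\mathrm{im}\,\beta)$, and so it comes from $\rH^1(\QQ,\ker\beta)$.
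\end{proof}

By Proposition \ref{exact}, the reduction of $c_a$ modulo $\fa$ takes values in $H_1(m,a)^\bullet\otimes\Ubar$. Its class is the unique preimage of $w_a\bmod\fa$, again because subquotients have no invariants.

\begin{definition}
For $\theta\in\cV(m,a)$, let $\Theta_{m,a}(\theta)\in\rH^1(\QQ,M_n)$ be the image of this class under $\theta_1\otimes\theta_2\otimes\theta_3$.
\end{definition}

\section{Proof of the second reciprocity law}

Let $\nu(m)$ be even and $p\nmid ma$. We use the notation of \S\ref{iwahori}, adding the index $i$ where needed. The modules $U_i$ are unramified at $p$. We write $U^{+-}=U_2^+\otimes U_3^-(-1)$, and similarly for the other signs. The operators $\alpha_2,\alpha_3$ act on the coefficients.

\subsection{Cup products on the special fibre}
Put $A_i=H_i(-1)$ and $A_i^{\spe}=H_i^{\spe}(-1)$. For $i=2,3$, let $y\in\rH^1(C,U_i^-)_{\fm_i}=(A_i\otimes U_i^-)^F$. Its restriction to $Z$ is an element
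\[
\phi(y)\in\rH^1(\FF_p,\Gamma_i\otimes U_i^-)=\Gamma_i\otimes U_i^-/(\alpha_i-1).
\]
Put $Dy=\epsilon_i\pi_p^*y-\pi_1^*y\in(A_i^{\spe}\otimes U_i^-)^F$. On geometric cohomology with constant coefficients, $\Fr^*$ is the inverse of $F$. So $\epsilon_i\Fr^*y=\alpha_iy$, and \eqref{cong} gives
\begin{equation}\label{resD}
\res(Dy)=(\alpha_i-1)(y,-y).
\end{equation}

\begin{lemma}\label{Dy}
We have $Dy\equiv\pm2\phi(y)$ modulo $\alpha_i-1$, with a sign independent of $i$ and $y$.
\end{lemma}

\begin{proof}
Let $A_i^c$ be the $\fm_i$-component of the geometric $\rH^1$ of the pair $(C,Z)$. It is an extension of $A_i$ by $\Gamma_i$. Lift $y$ to $\tilde y\in A_i^c\otimes U_i^-$. Then $\gamma=(F-1)\tilde y$ lies in $\Gamma_i\otimes U_i^-$ and represents $\pm\phi(y)$. Modulo $\alpha_i-1$ we have $\epsilon_i\Fr^*\tilde y=\alpha_iF^{-1}\tilde y\equiv\tilde y-\gamma$.

The corresponding cohomology of the pair $(Y,Z)$ is $A_i^c\oplus A_i^c$. By \eqref{cong}, $Dy$ is the image of
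\[
(\epsilon_i\Fr^*\tilde y-\tilde y,\ \epsilon_i\tilde y-\Fr^*\tilde y)\equiv(-\gamma,\epsilon_i\gamma).
\]
A pair $(\gamma_1,\gamma_2)\in\Gamma_i^{\oplus2}$ maps to $\gamma_1-\Fr^*\gamma_2\in\Gamma_i\subset A_i^{\spe}$, and $\Fr^*=\epsilon_i$ on $\Gamma_i$. So $Dy\equiv-2\gamma$.
\end{proof}

Take $a=1$ for a moment, and let $x_i^-$ be the minus part of $x_i$ on the special fibre. For $\theta_i\in\cV_i(m,1)$, define $\phi_i\in\cV_i(mp,1)$ by
\[
\theta_i(\phi(x_i^-))=\phi_it_i^- .
\]
If $\phi_i=0$, then Lemma \ref{Dy} and Theorem \ref{ihara} give $\theta_i(x_i^-)=0$. This means that $\theta_i$ vanishes on $U_i^-$, so $\theta_i=0$ by Lemma \ref{morita}. By Proposition \ref{raising} the two modules have the same order, so $\theta_i\mapsto\phi_i$ is an isomorphism. The identifications in Theorem \ref{laws}(2) are given by these maps for $i=2,3$, and by Proposition \ref{raising} for $i=1$.

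We now allow any $a$ again. We say that an element of $H_1\otimes U$, or of $H_1^{\spe}\otimes U$, \emph{represents} a class of degree two on $C$, or on $Y$, if it represents the $\fm_1$-component of that class modulo $F-1$.

\begin{lemma}\label{key}
Let $y_i\in\rH^1(C,U_i^-)_{\fm_i}$ for $i=2,3$, and let $h\in H_1\otimes U^{--}$ represent $y_2\cup y_3$. Then $[y_2,y_3]_p$ is represented by an element $w\in H_1^{\spe}\otimes U^{--}$ with
\[
\res(w)=(\alpha_3-\alpha_2)(h,-h),\qquad w\equiv\pm4\bigl(\phi(y_2)\phi(y_3)\bigr)_{\fm_1}\pmod{\fa}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a finite free $\cO$-module with an action of $\rG_{\FF_p}$ and a commuting endomorphism $b$. The sheaf $L$ on $Y$ is resolved by $i_{1*}L\oplus i_{2*}L\xrightarrow{d}L_Z$, where $d$ is the difference of the two branches. Let $\cG(L)$ be the complex with the same terms and differential $bd$. It has three natural maps:
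\[
q_1\colon\cG(L)\to i_{1*}L\oplus i_{2*}L,\qquad q_2\colon\cG(L)\to L,\qquad q_3\colon\cG(L)\to(L/b)_Z[-1].
\]
Here $q_2$ is the map to the resolution given by $b$ in degree $0$ and by the identity in degree $1$. The Hecke correspondences away from $p$ act on the cohomology of all these complexes.

The $\fm_i$-component of the geometric cohomology of $\cG(L)$ is concentrated in degree one. The pair $(q_1,q_2)$ identifies it with
\begin{equation}\label{fibre}
\bigl\{(u,w)\in(A_i^{\oplus2}\otimes L)\oplus(A_i^{\spe}\otimes L):\res(w)=bu\bigr\},
\end{equation}
because both are extensions of $A_i^{\oplus2}\otimes L$ by $\Gamma_i\otimes L$. As in $\res$, the second entry of $u$ is multiplied by $\epsilon_i$. Modulo $b$, the map $q_2$ factors through $q_3$, and $\Gamma_i\otimes L/b$ injects into $A_i^{\spe}\otimes L/b$. Hence $q_3(u,w)=w\bmod b$.

Take $b=\alpha_3-1$. By \eqref{resD}, the pair $((y_3,-y_3),Dy_3)$ defines a class $\mathbf y\in\rH^1(Y,\cG(U_3^-))$. By Lemma \ref{Dy}, $q_3\mathbf y=\pm2\phi(y_3)$. Consider
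\[
\pi_1^*y_2\cup\mathbf y\in\rH^2(Y,\cG(U_2^-\otimes U_3^-)).
\]
Its image under $q_1$ is represented by $(h,-\alpha_2h)$. Its image under $q_2$ is $\pi_1^*y_2\cup Dy_3$. Its image under $q_3$ is $y_2|_Z\cup q_3\mathbf y$.

The module \eqref{fibre} surjects onto its first factor. So we may represent our class by a pair $(u,w')$ with $u=(h,-\alpha_2h)$. Since $F$ acts trivially on $\Gamma_1(1)\otimes\Ubar^{--}$, we obtain a representative $w'$ of $\pi_1^*y_2\cup Dy_3$ with
\[
\res(w')=(\alpha_3-1)(h,-\alpha_2h),\qquad w'\equiv\pm2\bigl(\phi(y_2)\phi(y_3)\bigr)_{\fm_1}\pmod\fa .
\]
Now exchange the indices $2$ and $3$, and note that $-h$ represents $y_3\cup y_2$. We obtain a representative $w''$ of $\pi_1^*y_3\cup Dy_2=-Dy_2\cup\pi_1^*y_3$ with $\res(w'')=(\alpha_2-1)(-h,\alpha_3h)$. It satisfies the same congruence as $w'$, with the same sign. Since
\[
[y_2,y_3]_p=\pi_1^*y_2\cup Dy_3-Dy_2\cup\pi_1^*y_3,
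\]
the element $w=w'+w''$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{laws}(2)}
The computation of the singular part is modelled on Kolyvagin's use of the congruence relation. We omit the index $1$ from $H,H',\Gamma,P,Q$. Choose cocycles as in Lemma \ref{cocycles} for the divisors of $ap$, and restrict them to $\rG_{\QQ_p}$.

The $x_i$ extend to the smooth model, so $W_a(x_2,x_3)$ and $W_{ap}(x_2,x_3)$ extend to the models of \S\ref{iwahori}. Thus $c_a$ is unramified, and $h=c_a(F)$ represents $W_a(x_2,x_3)$ on $C$. By \eqref{cong}, the class $W_{ap}(x_2,x_3)$ on $Y$ has a representative $w\in H^{\spe}\otimes U$ with
\[
\res(w)=(\alpha_3-\alpha_2)(h,-h).
\]
Applying Lemma \ref{key} to each term of $W_a$, we may also arrange that
\begin{equation}\label{wmm}
w^{--}\equiv\pm4\,W_a\bigl(\phi(x_2^-),\phi(x_3^-)\bigr)_{\fm_1}\pmod\fa .
\end{equation}
The cocycle $c=c_{ap}$ differs by a coboundary from the unramified cocycle with value $w$ at $F$. So there is $y\in H'\otimes U$ with
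\begin{equation}\label{cF}
c(F)=w+(F-1)y,\qquad c(\tau)=\var(y).
\end{equation}

On $H\otimes U$ we have $F=\alpha_1\alpha_2\alpha_3/p$. Put $e=p(\alpha_3-\alpha_2)/(\alpha_2\alpha_3)$. The Eichler--Shimura relation gives
\begin{equation}\label{ident}
s_p=\Bigl(\frac{\alpha_2\alpha_3}{p}-1\Bigr)e=(1-\alpha_1)(\alpha_3-\alpha_2)+(F-1)e .
\end{equation}
Apply $\pi_*$ to \eqref{cF}, and use Lemma \ref{cocycles}, \eqref{nabla} and \eqref{ident}. We find $(F-1)\pi_*y=(F-1)e(h,-h)$. As $H\otimes U$ is torsion free and pure of weight $-1$, the operator $F-1$ is injective on it. Hence
\begin{equation}\label{piy}
\pi_*y=e(h,-h).
\end{equation}
The operator $e$ is $0$ on $\Ubar^{--}$, is $1-p$ on $\Ubar^{+-}$, and is $p-1$ on $\Ubar^{-+}$.

\emph{The coordinate $\loc_p^{(1)}$.} By \eqref{piy}, the image of $y$ in $(H')^+\otimes\Ubar^{--}$ lies in $P^+\otimes\Ubar^{--}=\Gamma(1)\otimes\Ubar^{--}$, on which $F=1$. So $c(F)$ and $w$ have the same image in $(H')^+\otimes\Ubar^{--}$. Now \eqref{wmm} gives $\loc_p^{(1)}\Theta_{m,ap}(\theta)=\pm4\,\bI_{mp,a}(\theta)$.

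\emph{The coordinates $\loc_p^{(2)}$ and $\loc_p^{(3)}$.} In $Q\otimes U$ we have
\[
c(F)=\Bigl(\frac{\alpha_2\alpha_3}{p}-1\Bigr)y .
\]
Indeed, both sides have the same image under $\var$, because $\alpha_1=1$ on $\Gamma$. They have the same image under $\pi_*$ by \eqref{ident} and \eqref{piy}. So $c(F)$ vanishes in $Q\otimes\Ubar^{+-}$ and in $Q\otimes\Ubar^{-+}$. The module $P^{\bullet-}$ is the kernel of $\pi_*$ on $Q^\bullet$, so it is an $\cO$-direct summand of $Q$. Hence both coordinates vanish.

\emph{The singular part.} We have $c(\tau)\in P^+\otimes U$, so $\partial_p^{(1)}$ vanishes. For each $d\mid a$, the construction above gives an element $y_d\in Q(d)\otimes U$. It is determined by $\var(y_d)=c_{dp}(\tau)$ and $\pi_*y_d=e(c_d(F),-c_d(F))$. Therefore the $y_d$ satisfy the relations of Lemma \ref{cocycles} at the primes dividing $a$. Since the system $Q$ is exact, the image of $y$ in $Q\otimes\Ubar$ lies in $Q^\bullet\otimes\Ubar$. Proposition \ref{raising} and \eqref{piy} now give
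\[
\psi(c(\tau))=2e\,c_a(F)\qquad\text{in }\bigl(H^\bullet/(\alpha_1-1)\bigr)\otimes\Ubar .
\]
The components in $\Ubar^{-+}$ and $\Ubar^{+-}$ are the asserted formulas for $\partial_p^{(2)}$ and $\partial_p^{(3)}$. \qed

\section{Proof of the first reciprocity law}

Let $\nu(m)$ be odd and $p\nmid ma$. We use \S\ref{drinfeld}, and the notation of \S\ref{classes} for the curve $X(mp,a)$. Let $L$ be the maximal unramified extension of $\QQ_p$.

\subsection{Test vectors}
By \eqref{cycles} we have $H_1(mp,a)^{\bullet-}=H_1(m,ap)^\bullet$. So Lemma \ref{morita} and the basis $t_1^-$ identify $\cV_1(mp,a)$ with $\cV_1(m,ap)$.

A class $\chi\in\rH^1(X(mp,a)_L,\Lambda(1))$ has a residue along each component of the special fibre. These residues form a pair $(\phi',\phi'')$ of functions on $X(m,a)$. At a node $e$, choose a local equation $uv=p$, with $u=0$ defining the first branch. On the generic fibre of the strict henselization at $e$ we have, in terms of Kummer classes,
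\begin{equation}\label{kummer}
\chi=\phi'(\pi_1e)[u]+\phi''(\pi_pe)[v].
\end{equation}
In particular, the image of $\chi$ in $\rH_1(\Delta,\Lambda)$ is, up to sign, the coboundary of $(\phi',\phi'')$.

Now take $a=1$ and $i=2,3$. For $\theta_i\in\cV_i(mp,1)$, let $\chi_i$ be the coefficient of $t_i^+$ in $\theta_i(x_i)$ over $L$. By duality and Lemma \ref{morita}, sending $\theta_i$ to the image of $\chi_i$ is an isomorphism
\[
\cV_i(mp,1)\cong(H_i(mp,1)\otimes\Lambda)[\fp_i]^-=\rH_1(\Delta,\Lambda)[\fp_i].
\]
By the same lemma these elements are fixed by inertia. So the cycles on the right are all coboundaries, and the coboundary map is injective on $\fm_i$-components. Let $(\phi',\phi'')$ be a pair killed by $\fp_i$. Its coboundary is a cycle exactly when $(p+1)\phi'=\sT_p\phi''$ and $(p+1)\phi''=\sT_p\phi'$, that is, when $\phi''=\epsilon_i\phi'$.

Thus $\chi_i$ has residues $(\phi_i,\epsilon_i\phi_i)$, and $\theta_i\mapsto\phi_i$ is an isomorphism $\cV_i(mp,1)\cong\cV_i(m,1)$. This defines the identification in Theorem \ref{laws}(1).

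\subsection{Proof of Theorem \ref{laws}(1)}\label{firstproof}
Over $\QQ_p$, each $H_i(mp,d)\otimes E$ is a sum of special representations with non-zero monodromy. So $H_1(mp,a)\otimes U\otimes E$ is self-dual and pure of weight $-1$. Its local $\rH^0$ and $\rH^2$ therefore vanish, and so does its $\rH^1$. It follows that $w_a$ is torsion over $\QQ_p$.

The element $F$ acts as the identity on the three summands of $H_1(mp,a)\otimes U$ with exactly one plus sign. The projection of $c_a(F)$ to these summands thus depends only on the class of $c_a$. It is a torsion element of a torsion free module, so it is zero. Hence $\loc_p\Theta_{mp,a}(\theta)=0$.

The coordinate $\partial_p^{(1)}$ is computed from the image of $c_a(\tau)$ in $\rH_1(\Delta,\cO)_{\fm_1}\otimes\Ubar^{++}$. The value of this cycle on an edge $e$ is obtained by restricting $W_a(x_2,x_3)$ to the generic fibre of the strict henselization at $e$. There $\rH^2$ with coefficients in $\Lambda(2)$ is the first cohomology of inertia with values in the vanishing cycle, and it has the basis $[u]\cup[p]=[u]\cup[v]$.

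For $a=1$, equation \eqref{kummer} gives
\[
\chi_2\cup\chi_3=\bigl(\epsilon_3\phi_2(\pi_1e)\phi_3(\pi_pe)-\epsilon_2\phi_2(\pi_pe)\phi_3(\pi_1e)\bigr)\,[u]\cup[v].
\]
The coefficient is $[\phi_2,\phi_3]_p(e)$. For general $a$, the maps $\pi_d$ are \'etale on the models, so residues commute with $\pi_d^*$. Applying the same formula to each term of $W_a$, we find that the cycle becomes $\pm W_{ap}(\phi_2,\phi_3)_{\fm_1}$ after applying $\theta_2\otimes\theta_3$. Applying $\theta_1$ finishes the proof. \qed

\section{Rigidity of the bipartite Euler system}

Assumption \ref{strong} is in force from now on. Core vertices and stub modules are due to Mazur--Rubin \cite{MR}, and were adapted to bipartite systems in \cite{How}. For the description of Selmer groups by alternating matrices, compare \cite{BKLPR}.

\subsection{Selmer groups}
We use the following local conditions on $M_n$. At $\ell$ we take the image of $\rH^1_f(\QQ_\ell,M)$. At primes $r\nmid N\ell$ we take the unramified classes. At $r\mid N$ the group $\rH^1(\QQ_r,M_n)$ vanishes, by Assumption \ref{strong}(2), local duality and the Euler characteristic formula. These conditions are self-dual \cite[Proposition 3.8]{BK}.

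An \emph{index} is a pair $b=(p,j)$, with $p$ an $n$-admissible prime and $j\in\{1,2,3\}$. Write $\loc_b=\loc_p^{(j)}$ and $\partial_b=\partial_p^{(j)}$. The symplectic form on $M_n$ is the product of the forms on the $T_{i,n}$, so it takes the same value on the three pairs of basis vectors defining these coordinates. Hence the local Tate pairing at $p$ is a unit multiple of
\begin{equation}\label{tate}
(x,y)\longmapsto\sum_{j=1}^3\bigl(\loc_p^{(j)}x\cdot\partial_p^{(j)}y+\partial_p^{(j)}x\cdot\loc_p^{(j)}y\bigr).
\end{equation}

For a finite set $S$ of indices, define $\Sel_S$ by imposing $\loc_b=0$ for $b\in S$, imposing $\partial_b=0$ for $b\notin S$, and keeping the above conditions at all other primes. Let $\gamma_{S,b}$ be the coordinate at $b$ that is not required to vanish. Then $\Sel_{m,a}=\Sel_S$ for
\[
S=\{(p,j):p\mid m\}\cup\{(p,j):p\mid a,\ j\neq1\}.
\]
We call such a set a \emph{vertex} and identify it with $(m,a)$. It is \emph{indefinite} if $\nu(m)$ is even, and \emph{definite} otherwise.

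We have $\rH^0(\QQ,M/\lambda)=0$, and $\rH^1_f(\QQ_\ell,M)$ is saturated in $\rH^1(\QQ_\ell,M)$. So $\Sel_S[\lambda]$ is the corresponding Selmer group of $M/\lambda$, see \cite[Lemmas 3.5.4 and 3.7.1]{MR}. Let $\rk(S)$ be its dimension over $k$.

\begin{lemma}\label{cheb}
Let $C\subset\rH^1(\QQ,M_n)$ be a finite submodule. There is a subgroup $\cL\subset\Hom_\Lambda(C,\Lambda)$, separating the points of $C$, such that each element of $\cL^3$ equals $\loc_p|_C$ for infinitely many $n$-admissible primes $p$ and suitable bases.
\end{lemma}

\begin{proof}
Only Assumption \ref{strong}(1) is used. Let $L$ be the field cut out by the $T_{i,n}$. The central element $(-1,-1,-1)$ of its Galois group acts on $M_n$ by $-1$. So $\rH^1(L/\QQ,M_n)=0$, and $C$ embeds in $\Hom(\rG_L,M_n)$.

The image of $\rG_L$ in $\Hom_\Lambda(C,M_n)=\Hom_\Lambda(C,\Lambda)^8$ is a Galois stable subgroup. The $\ZZ_\ell$-span of $\SL_2(\ZZ_\ell)^3$ in $\Mat_8(\ZZ_\ell)$ is the whole ring. So this image is $\cL^8$, for a subgroup $\cL$ that separates points.

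Choose a root of unity $u\neq\pm1$ in $\ZZ_\ell$, and an element $g_0\in\rG_\QQ$ acting by $\mathrm{diag}(u,1)$ on each $T_i$. Replace $g_0$ by $g_0^{\ell^n}$. Then, for every cocycle $c$, the components of $c(g_0)$ on the three lines fixed by $g_0$ vanish. For $g\in\rG_L$ we have $c(gg_0)=c(g)+c(g_0)$. Now apply the Chebotarev density theorem to $gg_0$.
\end{proof}

If $\lambda C=0$, then $\cL$ contains the $\FF_\ell$-span of a $k$-basis of the dual of $C$. So any non-zero polynomial of degree less than $\ell$ in the three functionals $\loc_p^{(j)}|_C$ can be made non-zero. We only use polynomials of degree at most three.

\begin{lemma}\label{step}
If $\gamma_{S,b}$ is non-zero on $\Sel_S[\lambda]$, then its kernel is $\Sel_{S\triangle\{b\}}[\lambda]$. Otherwise $\Sel_{S\triangle\{b\}}[\lambda]$ contains $\Sel_S[\lambda]$ with codimension one.
\end{lemma}

\begin{proof}
Remove the condition at $b$ from the Selmer group of $M/\lambda$. By Poitou--Tate duality, the image of the resulting group in the hyperbolic plane with coordinates $(\loc_b,\partial_b)$ is an isotropic line. As $\ell$ is odd, this line is one of the two axes.
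\end{proof}

If $p$ does not occur in $S$, put
\[
S^p=S\cup\{(p,2),(p,3)\},\qquad\rot_p=(\loc_p^{(3)},-\loc_p^{(2)}),\qquad\partial'_p=(\partial_p^{(2)},\partial_p^{(3)}).
\]
By Lemma \ref{step}, if $\rot_p$ has rank two on $\Sel_S[\lambda]$, then $\rk(S^p)=\rk(S)-2$.

\begin{lemma}\label{stub}
If $\rk(S)$ is even, then $\Sel_S\cong D\oplus D$ for some $D$, and we put $\Stub_S=\lambda^{\len D}\Lambda$. If $\rk(S)$ is odd, then $\Sel_S\cong\Lambda\oplus D\oplus D$ for some $D$, and we put $\Stub_S=\lambda^{\len D}\Sel_S$. In the odd case $\Stub_S$ is cyclic, and
\[
\gamma_{S,b}(\Stub_S)=\Stub_{S\triangle\{b\}},\qquad\partial'_p(\Stub_{S^p})=\rot_p(\Stub_S)
\]
for every index $b$ and every $p$ not occurring in $S$.
\end{lemma}

\begin{proof}
By Lemmas \ref{cheb} and \ref{step}, there is a set $S_0$ in which $p$ does not occur and for which $\Sel_{S_0}=0$. Let $\Sigma$ be a finite set of admissible primes containing all those under discussion. Let $J$ be the set of indices above $\Sigma$, and let $\Sel^\Sigma$ be the Selmer group with no condition at $\Sigma$. Rescale each $\partial_q$, for $q\in\Sigma$, by a unit so that the local pairings are exactly \eqref{tate}. For $b\in J$ put $\eta_b=\gamma_{S_0,b}$, and let $\xi_b$ be the other coordinate at $b$.

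By Poitou--Tate duality, the image of $\Sel^\Sigma$ in $\Lambda^J\oplus\Lambda^J$ is its own orthogonal complement. The map $\xi\colon\Sel^\Sigma\to\Lambda^J$ has kernel $\Sel_{S_0}=0$, so it is bijective by counting. Therefore $\eta=A\xi$ for an alternating matrix $A$. Moreover $\Sel_S$ is the kernel of the principal submatrix $A_\Omega$, where $\Omega=S\triangle S_0$.

An alternating matrix over $\Lambda$ is congruent to a sum of blocks of size two, together with a zero block of size one if its size is odd. This gives the stated structure of $\Sel_S$. It also shows that $\Pf(A_\Omega)$ generates $\Stub_S$ in the even case. In the odd case, write $\Omega=(b_1,\dots,b_t)$. Then $\Stub_S$ is generated by the vector $z$ with
\[
\xi_{b_j}(z)=(-1)^{j+1}\Pf(A_{\Omega\smallsetminus b_j}),\qquad\xi_b(z)=0\quad(b\notin\Omega).
\]
Indeed, this is clear in block form, and $\Lambda z$ is compatible with changes of basis.

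For $b\notin\Omega$, expansion along the first row gives $\eta_b(z)=\Pf(A_{(b,\Omega)})=-\Pf(A_{(\Omega,b)})$. So $\gamma_{S,b}(z)=\pm\Pf(A_{\Omega\triangle\{b\}})$ for every $b$, which is the first formula. Let $b'=(p,2)$ and $b''=(p,3)$, and let $z'$ be the vector attached to $(\Omega,b',b'')$. Then
\[
\xi_{b'}(z')=-\Pf(A_{(\Omega,b'')})=\eta_{b''}(z),\qquad\xi_{b''}(z')=\Pf(A_{(\Omega,b')})=-\eta_{b'}(z).
\]
This is the second formula.
\end{proof}

\subsection{The rigidity theorem}
The derived classes and periods satisfy the same relations as the stub modules.

\begin{proposition}\label{relations}
Let $v=(m,a)$ be an indefinite vertex. Then $\ES_v\subset\Sel_v$, and
\begin{align}
\gamma_{v,b}(\ES_v)&=\ES_{v\triangle\{b\}}&&\text{for $b=(p,1)$ with $p\mid ma$},\label{R1}\\
\partial'_p(\ES_{v^p})&=\rot_p(\ES_v)&&\text{for $p\nmid ma$}.\label{R2}
\end{align}
\end{proposition}

\begin{proof}
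Theorem \ref{laws} gives both formulas, and also the local conditions at the primes dividing $ma$. At $r\nmid N\ell ma$ the curves have good reduction, so $c_a$ vanishes on inertia.

At $\ell$, the class $w_a$ is crystalline, because it is an Abel--Jacobi class on a variety with good reduction \cite[Theorem 3.1]{Ne}. The extension defined by $\Theta_{m,a}(\theta)$ is a subquotient of the direct sum of $M$ and the extension defined by $w_a$. This direct sum is a lattice in a crystalline representation whose Hodge--Tate weights lie in an interval of length $3\leq\ell-2$. So our extension comes from an extension of Fontaine--Laffaille modules \cite{FL}.

In that category, the extensions of the unit object by a module $\mathsf D$ are classified by the cokernel of $1-\varphi^0\colon\mathrm{Fil}^0\mathsf D\to\mathsf D$. This is right exact in $\mathsf D$, and for the module attached to $M$ it equals $\rH^1_f(\QQ_\ell,M)$ \cite[Lemmas 4.4 and 4.5]{BK}. Hence our class lies in the image of $\rH^1_f(\QQ_\ell,M)$.
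\end{proof}

\begin{theorem}\label{rigid-n}
If $\rk(1,1)$ is even, then $\ES_v=0$ for all vertices $v$. If it is odd, there is an integer $0\leq\delta_n\leq n$ such that $\ES_v=\lambda^{\delta_n}\Stub_v$ for all $v$.
\end{theorem}

\begin{proof}
Every definite vertex has the form $v\triangle\{b\}$ as in \eqref{R1}. So, by Lemma \ref{stub}, it suffices to treat indefinite vertices. For these, $\rk(v)$ has the parity of $\rk(1,1)$.

\emph{Step 1: even parity.} We use induction on $\rk(v)$, the case $\rk(v)=0$ being trivial. Let $x\in\ES_v$. Choose a plane in $\Sel_v[\lambda]$ containing the socle of $\Lambda x$. Then choose $p$ such that $\rot_p$ is injective on this plane, and hence on $\Lambda x$. We have $\rk(v^p)=\rk(v)-2$, so $\ES_{v^p}=0$. By \eqref{R2}, $x=0$.

From now on the parity is odd. Call $v$ a \emph{core} vertex if $\rk(v)\leq1$, or equivalently if $\Stub_v\cong\Lambda$. For such $v$, define $\delta(v)\in[0,n]$ by $\ES_v=\lambda^{\delta(v)}\Stub_v$. Indefinite core vertices exist, since any rank greater than one can be lowered by two.

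\emph{Step 2: two moves.} Let $v$ be an indefinite core vertex. Comparing Lemma \ref{stub} with Proposition \ref{relations} gives the following.
\begin{enumerate}
\item[(a)] Suppose that $p$ occurs in $v$, that $b=(p,1)$, and that $\gamma_{v,b}$ is non-zero on $\Sel_v[\lambda]$. Then $v\triangle\{b\}$ is core and $\delta(v\triangle\{b\})=\delta(v)$.
\item[(b)] Suppose that $p$ does not occur in $v$ and that $\rot_p$ is non-zero on $\Sel_v[\lambda]$. Then $v^p$ is core and $\delta(v^p)=\delta(v)$.
\end{enumerate}
For (b), note that $\rot_p$ is injective on $\Stub_v\cong\Lambda$. So the cyclic module $\Stub_{v^p}$ is free, and $\partial'_p$ is injective on it.

\emph{Step 3: $\delta(v)=\delta(w)$ for all indefinite core vertices $v,w$.} We use induction on the even number $\#(v\triangle w)$.

First, given $b\in v\triangle w$, we may assume that $\gamma_{v,b}$ is non-zero on $\Sel_v[\lambda]$. If it is zero, then $\Sel_{v\triangle\{b\}}[\lambda]$ is a plane containing $\Sel_v[\lambda]$. Choose a new prime $q$ such that $\rot_q$ is injective on this plane and non-zero on $\Sel_w[\lambda]$. By (b) we may replace $v,w$ with $v^q,w^q$, and this does not change $v\triangle w$. Now $\rk(v^q\triangle\{b\})=0$, so the required non-vanishing holds by Lemma \ref{step}.

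Suppose that some prime $p$ occurs in exactly one of the two vertices, say in $w$. Take $b=(p,2)$. By (b) we may replace $v$ with $v^p$, which lowers $\#(v\triangle w)$ by two.

Otherwise, if $v\neq w$, then $v\triangle w$ contains distinct indices $b=(p,1)$ and $b'=(p',1)$. By (a), the vertex $u=v\triangle\{b\}$ has $\rk(u)=0$ and $\delta(u)=\delta(v)$. Then $v'=u\triangle\{b'\}$ has $\rk(v')=1$, and (a) applied to $v'$ gives $\delta(v')=\delta(u)$. Replacing $v$ with $v'$ again lowers $\#(v\triangle w)$ by two. This completes the induction. Let $\delta_n$ be the common value.

\emph{Step 4: the other vertices.} Let $\rk(v)\geq3$, and use induction on $\rk(v)$. Let $x\in\ES_v$. The module $\Lambda x+\Stub_v$ has two generators, so its socle lies in a plane of $\Sel_v[\lambda]$. Choose $p$ such that $\rot_p$ is injective on this plane, and hence on $\Lambda x+\Stub_v$. As $\rk(v^p)=\rk(v)-2$, we have
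\[
\rot_p(\ES_v)=\partial'_p(\ES_{v^p})=\lambda^{\delta_n}\partial'_p(\Stub_{v^p})=\rot_p(\lambda^{\delta_n}\Stub_v).
\]
By injectivity, $x\in\lambda^{\delta_n}\Stub_v$. Thus $\ES_v\subset\lambda^{\delta_n}\Stub_v$. Since $\rot_p$ is injective on $\Stub_v$, the same display now gives equality.
\end{proof}

\section{Applications to the Bloch--Kato conjectures}

\subsection{The constant $\delta$}
We first show that the Gross--Kudla periods alone determine $\delta_n$.

\begin{lemma}\label{core}
There is an $m$ with $\Sel_{m,1}=0$.
\end{lemma}

\begin{proof}
Let $t=\rk(m,1)$. By Lemmas \ref{cheb} and \ref{step}, we can choose $p$ in any of the following three ways.
\begin{enumerate}
\item Make $\loc_p$ vanish on $\Sel_{m,1}[\lambda]$. This space is then contained in $\Sel_{mp,1}[\lambda]$ and the parity changes, so $\rk(mp,1)>t$.
\item If $t\geq2$, make $\loc_p^{(1)}$ zero and $\loc_p^{(2)},\loc_p^{(3)}$ independent on this space. Then $\rk(mp,1)=t-2+1=t-1$.
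\item If $t=3$, make the three coordinates independent. Then $\rk(mp,1)=0$.
\end{enumerate}
Use (1) until the rank is at least three, then (2) until it equals three, and then (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The number $\rk(1,1)$ does not depend on $n$. If it is even, then every $\ES_v$ vanishes and $\delta=\infty$. Suppose that it is odd. By Theorem \ref{rigid-n}, it remains to show that $\delta_n=\min(n,\delta)$.

The $m$ of Lemma \ref{core} has $\nu(m)$ odd, and $\ES_{m,1}=\lambda^{\delta_n}\Lambda$. So $\lambda^{\delta_n}\Lambda$ is the ideal generated by all Gross--Kudla periods modulo $\lambda^n$. It therefore suffices to prove that $\delta_{n'}=\min(n',\delta_n)$ for $n'\leq n$.

By Assumption \ref{strong}(3), the largest quotient of $H_i(1,1)$ with the eigenvalues of $f_i$ is $T_i^{\oplus d_i}$ for some $d_i$. So $\cV_i(1,1)$ is free of rank $d_i$ over $\Lambda$. The isomorphisms $\cV_i(m,1)\cong\cV_i(mp,1)$ of \S\S2 and 5 are linear, and their construction is valid for all three values of $i$. So every $\cV_i(m,1)$ is free of rank $d_i$. It follows that every eigenfunction modulo $\lambda^{n'}$ on $X(m,1)$ lifts to one modulo $\lambda^n$. Applying this to the $m$ of Lemma \ref{core} proves the claim.
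\end{proof}

\subsection{The case of positive rank}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\varrho=\dim_E\rH^1_f(\QQ,V)$. We have
\[
\Sel_{1,1}=\rH^1_f(\QQ,V/M)[\lambda^n]\cong\Lambda^\varrho\oplus\Sha[\lambda^n].
\]
Suppose that $\delta<\infty$. Theorem \ref{rigid} for large $n$ shows that $\varrho$ is odd, say $\varrho=2\nu_1+1$. The group $\Sel_{1,a}$ contains the kernel of
\[
(\rot_p)_{p\mid a}\colon\Sel_{1,1}\to\Lambda^{2\nu(a)}.
\]
If $\nu(a)<\nu_1$, this kernel contains $\Lambda^3$. Then $\len D\geq n$ in Theorem \ref{rigid}, and $\ES_{1,a}=0$.

If $\nu(a)=\nu_1$ and $n$ is large, the kernel has length at least $n+\len\Sha$. So $2\len D\geq\len\Sha$. To attain equality, choose the primes of $a$ successively, so that each $\rot_p$ is injective on a free submodule of rank two of the current Selmer group. Then $\rot_p$ maps that group onto $\Lambda^2$. By global reciprocity and \eqref{tate}, $\partial'_p$ vanishes on the next Selmer group, which is therefore the kernel of $\rot_p$. Each step thus removes a summand $\Lambda^2$. We conclude that, for large $n$,
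\begin{equation}\label{maxlen}
\max_{\nu(a)=\nu_1}\len\ES_{1,a}=n-\delta-\tfrac12\len\Sha>0 .
\end{equation}
So $\nu_0=\nu_1$, and (2) follows.

By Assumption \ref{strong}(3), every test vector in $\cV(1,1)$ lifts to the lattices $T_i$. So $\ES_{1,1}$ is the image of $\Theta$. The module $\rH^1_f(\QQ,M)$ is free of rank $\varrho$, and its reduction modulo $\lambda^n$ injects into $\Sel_{1,1}$.

If $\delta=\infty$ or $\varrho\neq1$, then $\ES_{1,1}=0$ for every $n$, so $\Theta=0$. If $\delta<\infty$ and $\varrho=1$, then \eqref{maxlen} shows that $\Theta\neq0$ and that $\rH^1_f(\QQ,M)/\Theta$ has length $\delta+\frac12\len\Sha$. This proves (1).
\end{proof}

\subsection{The case of rank zero}
\begin{proof}[Proof of Corollary \ref{rank0}]
By \cite{Ca}, the lattices of $g_i$ and $f_i$ are isomorphic modulo $\lambda^n$. So $M(g)/\lambda^n\cong M_n$. We compare the local conditions induced by $M(g)$ with those of $\Sel_{m,1}$.

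They clearly agree away from $m\ell$. They agree at $\ell$, since the Fontaine--Laffaille description in Proposition \ref{relations} depends only on $M_n$. At $p\mid m$ the forms $g_i$ are special, and the induced condition is the image of the finite group $\rH^1(\QQ_p,M(g))$. By the argument at the start of \S\ref{firstproof}, this image lies in the kernel of $\loc_p$. Both submodules are self-dual, so they are equal. Hence
\[
\rH^1_f(\QQ,V(g)/M(g))[\lambda^n]=\Sel_{m,1}\cong D\oplus D .
\]

The reduction of $\bI$ is a non-zero element of $\ES_{m,1}$. So Theorem \ref{rigid} gives $\delta+\len D\leq\ord_\lambda\bI<n$. Thus the $\lambda^n$-torsion above is killed by $\lambda^{n-1}$, and it is therefore the whole group. This proves the vanishing and the inequality. Under the last hypothesis, $d_i=1$ and $\Phi_i$ generates $\cV_i(m,1)$. Then $\bI$ generates $\ES_{m,1}$, and equality holds.
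\end{proof}

\end{document}
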